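\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title[AR and MA representation of the PACF]{AR and MA representation of
partial autocorrelation functions for all purely nondeterministic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We represent the partial autocorrelation function (PACF) of an arbitrary
purely nondeterministic stationary process by its AR and MA coefficients.
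The formula consists of Inoue's series, which is correct only under complete
nondeterminism, and a correction with one term for each dimension of the
intersection of past and future. Under a logarithmic growth condition, which
holds whenever the PACF is $O(1/n)$, we show that this dimension is finite,
compute it from the zeros of the spectral density, and bound it with the best
constant. The logarithmic rate is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\{X_n:n\in\mathbf{Z}\}$ be a centred, real-valued, weakly stationary
sequence with autocovariances $\gamma_n$. For $n\ge1$, regress $X_0$ and $X_n$
on $X_1,\dots,X_{n-1}$. Let $U_n$ be the covariance of the two residuals and
$V_n$ their common variance. The ratios $\alpha_n=U_n/V_n$ form the
{\it partial autocorrelation function\/} (PACF). In the theory of orthogonal
polynomials on the unit circle they are the {\it Verblunsky coefficients\/} of
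the spectral measure; see Simon \cite{Si}.

A purely nondeterministic (PND) process has MA coefficients $c_n$ and AR
coefficients $a_n$ (see \S\ref{sec:2}). Inoue \cite[Theorem 2.1]{I2} proved that
\begin{equation*}
\alpha_n=\frac{\sum_{k=1}^{\infty}d_{2k-1}(n)}{1+\sum_{k=1}^{\infty}d_{2k}(n)},
\tag{$\ast$}
\end{equation*}
where $d_k(n)$ is an explicit form of degree $k$ in the numbers
$\beta_n=\sum_vc_va_{v+n}$. He assumed that $\{a_n\}\in l^1$, and that either
$\{c_n\}\in l^1$ or $\sum_v|c_va_{v+n}|=O(1/n)$. Bingham, Inoue and Kasahara
\cite{BIK} found a version without a denominator under similar assumptions.

The method has a natural limit. Write $H_I$ for the closed span of
$\{X_k:k\in I\}$, and put
\[
\kappa:=\dim\left(H_{(-\infty,0]}\cap H_{[1,\infty)}\right)\in\{0,1,\dots,\infty\}.
\]
The process is {\it completely nondeterministic\/} (CND) if $\kappa=0$. The
correspondence between $\{\alpha_n\}$ and $\{\beta_n\}$ was extended to all CND
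processes by Kasahara and Bingham \cite{KB}; see also Golinskii et al.\
\cite{GKPY}. It goes no further, because for $\kappa>0$ the $\beta_n$ do not
determine the PACF (cf.\ Bloomfield et al.\ \cite{BJH}). For instance,
differenced white noise has $\alpha_n=-1/(n+1)$, while the right-hand side of
($\ast$) is zero. For special spectral densities with such zeros, the
asymptotics of $\alpha_n$ have been obtained by Riemann--Hilbert methods
\cite{MMS,DIK,CK}.

In this paper we remove the hypothesis. Theorem \ref{thm:2.1} represents
$\alpha_n$ by the AR and MA coefficients for {\it every\/} PND process. It adds
exactly $\kappa$ terms to the numerator and to the denominator of ($\ast$), at
every lag. No wider class is possible, since a singular part of the spectral
measure changes the PACF without changing $a_n$ or $c_n$.

To use the formula one needs to know $\kappa$. Each zero of the spectral
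density $w$ at which $w/|z-\zeta|^2$ is integrable contributes to $\kappa$, as
was observed in the language of extremal problems in $H^1$ by de Leeuw and
Rudin \cite{dLR}. In general there are other contributions (see Hayashi
\cite{Ha}). The usual way of excluding them is to assume that $1/w$ is
integrable \cite{BJH,I1}; see also Volberg and Yuditskii \cite{VY}. We prove
that they are absent under a logarithmic growth condition on the AR and MA
coefficients (Theorem \ref{thm:2.3}) or on the PACF (Corollary \ref{cor:2.4}).
The condition allows $1/w$ to be non-integrable on every arc. It holds whenever
$\alpha_n=O(1/n)$, and this rate cannot be relaxed at all (Theorem
\ref{thm:2.5}). The same threshold governs singular continuous spectrum, by
work of Kiselev \cite{Ki} and Damanik \cite{Da}, though we do not use their
results.

The first step of our proof is the alternating projection argument of
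\cite{I1,I2}. We also use the near invariance of Toeplitz kernels under the
backward shift (cf.\ \cite{Ha}), and we count zeros by almost orthogonality, as
Kiselev, Last and Simon \cite{KLS} count embedded eigenvalues.

The results are stated in \S\ref{sec:2} and proved in
\S\S\ref{sec:3}--\ref{sec:5}. Examples are given in \S\ref{sec:6}.

\section{Main Results}\label{sec:2}

We write $\int f$ for the integral of $f$ over the unit circle $\T$ with respect
to normalized Lebesgue measure. From now on we assume
\begin{equation*}
\gamma_k=\int z^kw\quad(k\in\mathbf{Z}),\qquad w\ge0,\qquad w,\ \log w\in L^1.
\tag{PND}
\end{equation*}
The {\it Szeg\H{o} function\/} $D$ is the outer function in the Hardy space $H^2$
with $|D|^2=w$ on $\T$ and $D(0)>0$. The real sequences of MA, AR and
{\it cepstral\/} coefficients are defined, for $|z|<1$, by
\[
D(z)=\sum_{k=0}^{\infty}c_kz^k,\qquad
-\frac1{D(z)}=\sum_{k=0}^{\infty}a_kz^k,\qquad
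h(z):=\log D(z)=\sum_{k=0}^{\infty}h_kz^k.
\]
Thus $kh_k=-\sum_{j=1}^kjc_ja_{k-j}$. We recall from \cite{Si} that
\begin{equation}
V_{n+1}=(1-\alpha_n^2)V_n,\qquad V_n\downarrow c_0^2.
\label{eq:2.1}
\end{equation}

Let $s:=\overline D/D$, and put $a_k:=0$ for $k<0$. We define
\begin{equation}
\beta_n:=\lim_{r\uparrow1}\sum_{v=0}^{\infty}c_va_{v+n}r^{2v+n}=-\int\bar z^ns
\qquad(n\in\mathbf{Z}).
\label{eq:2.2}
\end{equation}
The limit exists, and has the stated value, by dominated convergence applied to
the unimodular functions $s(rz)$. It equals $\sum_vc_va_{v+n}$ whenever that
series converges.

Fix $n\ge1$; we mostly suppress it from the notation. The matrix
$\B:=(\beta_{n+p+q})_{p,q\ge0}$ is a symmetric contraction on $l^2$. With
$e_0:=(1,0,0,\dots)$, the iterated sums of \cite{I2} are
\[
d_k(n):=(\B^ke_0,e_0)\qquad(k\ge1).
\]
For $j\ge0$, define $b_j\in l^2$ by
\[
b_j(p):=\sum_{v=0}^{n+j-1}a_v\beta_{v+p-j}\qquad(p\ge0).
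\]
For $i,j\ge0$, put
\begin{align*}
\rho_j&:=a_0\delta_{j0}+\sum_{k=0}^{\infty}(\B^{2k}e_0,b_j),\qquad
\tau_j:=-a_{n+j}+\sum_{k=0}^{\infty}(\B^{2k+1}e_0,b_j),\\
\Gamma_{ij}&:=\sum_{v=1}^{n+\min(i,j)}a_{n+i-v}a_{n+j-v}
-\sum_{k=0}^{\infty}(\B^{2k}b_i,b_j).
\end{align*}
Let $G_0:=1$ and $G_m:=\det(\Gamma_{ij})_{0\le i,j<m}$. Let $G_m^{\rho}$ and
$G_m^{\tau}$ be the determinants obtained from $G_{m+1}$ by replacing its last
column with $(\rho_0,\dots,\rho_m)$ and $(\tau_0,\dots,\tau_m)$, respectively.

The representation is as follows.

\begin{thm}\label{thm:2.1}
Let $\{X_n\}$ be any PND process, and let $n\ge1$. Then $G_m>0$ for
$m\le\kappa$, $G_m=0$ for $m>\kappa$, and
\begin{align}
U_n&=c_0^2\left\{\sum_{k=1}^{\infty}d_{2k-1}(n)
+\sum_{0\le m<\kappa}\frac{G_m^{\rho}G_m^{\tau}}{G_mG_{m+1}}\right\},
\label{eq:2.3}\\
V_n&=c_0^2\left\{1+\sum_{k=1}^{\infty}d_{2k}(n)
+\sum_{0\le m<\kappa}\frac{(G_m^{\rho})^2}{G_mG_{m+1}}\right\}.
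\label{eq:2.4}
\end{align}
Hence $\alpha_n$ is the quotient of the two expressions in braces. The series
here, and those defining $\rho_j$, $\tau_j$ and $\Gamma_{ij}$, converge
absolutely.

The correction can also be written without determinants. Put
\[
\varepsilon_j:=\Bigl(2^{j+1}\sum_{v<n+j}a_v^2\Bigr)^{-1/2},\qquad
K:=(\delta_{ij}-\varepsilon_i\Gamma_{ij}\varepsilon_j)_{i,j\ge0},
\]
and $\tilde\rho:=(\varepsilon_j\rho_j)_j$, $\tilde\tau:=(\varepsilon_j\tau_j)_j$.
Then the sums over $m$ in $(\ref{eq:2.3})$ and $(\ref{eq:2.4})$ equal the
absolutely convergent series $\sum_{k\ge0}(K^k\tilde\rho,\tilde\tau)$ and
$\sum_{k\ge0}(K^k\tilde\rho,\tilde\rho)$, respectively.
\end{thm}

Let $U_n^*$ and $V_n^*$ be the right-hand sides of (\ref{eq:2.3}) and
(\ref{eq:2.4}) without the sums over $m$. Then $\alpha_n^*:=U_n^*/V_n^*$ is the
right-hand side of ($\ast$). The next theorem shows that the correction is
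either absent or large.

\begin{thm}\label{thm:2.2}
For every PND process, $|U_n-U_n^*|\le V_n-V_n^*$. If $\kappa>0$, then
\[
\sum_{n=1}^{\infty}(V_n-V_n^*)=\infty,\qquad
\sum_{n=1}^{\infty}n\,|\alpha_n^2-(\alpha_n^*)^2|=\infty.
\]
In particular, $(\ast)$ holds for all large $n$ if and only if it holds for all
$n$, if and only if the process is CND.
\end{thm}

We now determine the number of correction terms. For $\zeta\in\T$, let
\[
\nu(\zeta):=\sup\Bigl\{m\in\{0,1,2,\dots\}:\int\frac{w}{|z-\zeta|^{2m}}<\infty\Bigr\}.
\]
Consider the condition of {\it logarithmic growth\/}
\begin{equation*}
E(n):=\sum_{k=1}^nkh_k^2=O(\log n)\qquad(n\to\infty).
\tag{LG}
\end{equation*}
It holds for the fractional ARIMA models, including the non-invertible and the
seasonal ones, since for them $h_k=O(1/k)$.

\begin{thm}\label{thm:2.3}
Assume {\rm (PND)} and {\rm (LG)}, and put $A:=\liminf_{n\to\infty}E(n)/\log n$.
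Then
\begin{equation}
\kappa=\sum_{\zeta\in\T}\nu(\zeta),\qquad
\sum_{\nu(\zeta)\ge1}\Bigl(\nu(\zeta)-\frac12\Bigr)^2\le A.
\label{eq:2.5}
\end{equation}
Consequently the correction in Theorem \ref{thm:2.1} has at most $4A$ terms,
and $(\ast)$ holds for all $n$ if and only if
\begin{equation}
\int\frac{w}{|z-\zeta|^2}=\infty\qquad\mbox{for every $\zeta\in\T$}.
\label{eq:2.6}
\end{equation}
This is always so when $A<1/4$.
\end{thm}

The hypothesis may be placed on the PACF instead.

\begin{cor}\label{cor:2.4}
Assume {\rm (PND)} and
\[
A':=\limsup_{n\to\infty}\frac1{\log n}\sum_{k=1}^nk\alpha_k^2<\infty.
\]
Then {\rm (LG)} holds with $A\le A'$, so that Theorem \ref{thm:2.3} applies and
$\kappa\le4A'$. In particular, the correction is a finite sum whenever
$\alpha_n=O(1/n)$, and it vanishes if $\limsup n|\alpha_n|<1/2$.
\end{cor}

The constants $4$, $1/4$ and $1/2$ are best possible; see Example
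\ref{ex:6.2}. So are the rates.

\begin{thm}\label{thm:2.5}
Let $\Omega(n)\to\infty$, however slowly. There is a PND process such that
\[
|\alpha_n|+|h_n|\le\Omega(n)/n\qquad\mbox{for all large $n$},
\]
and $(\ref{eq:2.6})$ holds, but $\kappa=\infty$ and $\alpha_n^*=0$ for every
$n\ge1$.
\end{thm}

\noindent{\it Remarks.}\quad
1.\ For $\kappa=0$, Theorem \ref{thm:2.1} is known in substance \cite{I2,KB}.
For $0<\kappa<\infty$, one could instead locate the zeros of $w$, divide them
out and use a formula of Christoffel type. Theorem \ref{thm:2.1} needs no
knowledge of the zeros, and it covers $\kappa=\infty$.

\noindent 2.\ Cramer's rule expresses $\alpha_n$ by determinants of order $n$.
Those in Theorem \ref{thm:2.1} have order at most $\kappa$, whatever the lag.

\noindent 3.\ Without (LG), Theorem \ref{thm:2.1} still identifies $\kappa$ as the
rank of $(\Gamma_{ij})$. We do not have a description of $\kappa$ by local
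properties of $w$ in that generality, and Theorem \ref{thm:2.5} shows that
(\ref{eq:2.5}) is not one.

\section{Proofs of Theorems \ref{thm:2.1} and \ref{thm:2.2}}\label{sec:3}

We complexify the span of the process and identify it with $L^2(\T)$ by the
isometry $X_k\mapsto z^kD$. Since $D$ is outer, $H_{[1,\infty)}$,
$H_{(-\infty,n-1]}$ and $H_{[1,n-1]}$ become
\[
\cF:=zH^2,\qquad \cP_n:=z^n\bar s\,\overline{zH^2},\qquad
\cM_n:=\operatorname{span}\{zD,\dots,z^{n-1}D\},
\]
with $\cM_1=\{0\}$. Put
\[
\cI_n:=\cF\cap\cP_n,\qquad\cN_n:=\cI_n\ominus\cM_n.
\]
Let $P$ and $Q$ be the orthogonal projections onto $\cI_n$ and $\cN_n$, and let
$P^{\bot}:=1-P$.

\begin{lem}\label{lem:3.1}
Let $T$ be a contraction from a Hilbert space into $l^2$, and let $\Pi$ be the
projection onto $(\ker T)^{\bot}$. Then
\[
(\Pi f,g)=\sum_{k=0}^{\infty}\bigl((1-TT^*)^kTf,Tg\bigr),
\]
and the series converges absolutely.
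\end{lem}

\begin{proof}
We have $\sum_{k<L}T^*(1-TT^*)^kT=1-(1-T^*T)^L$, which tends strongly to $\Pi$
by the spectral theorem. Each term is a nonnegative form, so absolute
convergence follows from the case $f=g$ and the Cauchy--Schwarz inequality.
\end{proof}

The systems $\{\bar z^q\}_{q\ge0}$ and $\{z^{n+p}\bar s\}_{p\ge0}$ are orthonormal
bases of $\cF^{\bot}$ and $\cP_n^{\bot}$. By (\ref{eq:2.2}), their mutual inner
products are $-\beta_{n+p+q}$. Hence $\B$ is a contraction. Define
$T:\cF\to l^2$ by $(Tf)_p:=(f,z^{n+p}\bar s)$. Then $\ker T=\cI_n$ and
$TT^*=1-\B^2$, so Lemma \ref{lem:3.1} gives
\begin{equation}
(P^{\bot}f,g)=\sum_{k=0}^{\infty}(\B^{2k}Tf,Tg)\qquad(f,g\in\cF).
\label{eq:3.1}
\end{equation}
Since $Ds=\overline D$, we have
\begin{equation}
T(z^nD)=c_0e_0,\qquad T(D-c_0)=c_0\B e_0.
\label{eq:3.2}
\end{equation}
The constant $c_0$ is orthogonal to $\cF$, so
$P^{\bot}D=c_0+P^{\bot}(D-c_0)$. Therefore
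\begin{equation}
(P^{\bot}D,z^nD)=U_n^*,\qquad\|P^{\bot}z^nD\|^2=\|P^{\bot}D\|^2=V_n^*.
\label{eq:3.3}
\end{equation}
The projection onto $\cM_n^{\bot}$ is $P^{\bot}+Q$, whence
\begin{equation}
U_n-U_n^*=(QD,Qz^nD),\qquad V_n-V_n^*=\|Qz^nD\|^2=\|QD\|^2.
\label{eq:3.4}
\end{equation}

It remains to describe $\cN_n$. For $j\ge1$, put
$\lambda_j:=\sum_{i=1}^ja_{j-i}z^i$. If $f\in\cF$, then $(f,\lambda_j)$ is the
$j$th Taylor coefficient of $-f/D$.

\begin{prop}\label{prop:3.2}
For every $n\ge1$, the following hold.
\begin{enumerate}
\item $\cI_{n+1}=\cI_n+\mathbf{C}z^nD$, and inclusion induces an isomorphism of
$\cI_n/\cM_n$ onto $\cI_{n+1}/\cM_{n+1}$. In particular, $\dim\cN_n=\kappa$.
\item The vectors $P\lambda_{n+j}$, $0\le j<\kappa$, are linearly independent, and
their closed span is $\cN_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The space $\cI_n$ is the kernel of the functional $f\mapsto(f,z^n\bar s)$ on
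$\cI_{n+1}$. This functional does not vanish at $z^nD$, by (\ref{eq:3.2}). Also
$\cM_{n+1}=\cM_n+\mathbf{C}z^nD$ and $\dim\cI_1=\kappa$. This proves (1).

(2) A function $f\in\cI_n$ lies in $\cM_n$ if and only if $(f,\lambda_j)=0$ for
all $j\ge n$. Hence the vectors $P\lambda_j$, $j\ge n$, span $\cN_n$.

For $f\in\cI_n$, put $f^{\flat}:=\bar zf-c_0^{-1}f'(0)D$. Then
$f^{\flat}\in\cF$. Also $f^{\flat}\in\cP_n$, because $\bar z\cP_n\subset\cP_n$ and
$D\in\cP_n$. So $f^{\flat}\in\cI_n$, and
\[
(f^{\flat},\lambda_j)=(f,\lambda_{j+1})\qquad(j\ge1).
\]
It follows that any linear relation among the vectors $P\lambda_j$ remains true
when all indices are raised by one. Thus, if $P\lambda_{n+m}$ lies in the span
of $P\lambda_n,\dots,P\lambda_{n+m-1}$, so do all later vectors, and
$\kappa\le m$. Together with (1), this gives (2).
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:2.1}.}\
By (\ref{eq:2.2}), $T\lambda_{n+j}=-b_j$. Reading off Taylor coefficients, we get
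\[
(z^nD,\lambda_{n+j})=-\delta_{j0}=c_0a_0\delta_{j0},\qquad
(D-c_0,\lambda_{n+j})=-c_0a_{n+j}.
\]
Hence (\ref{eq:3.1}) and (\ref{eq:3.2}) yield
\begin{equation}
(P\lambda_{n+i},P\lambda_{n+j})=\Gamma_{ij},\quad
(z^nD,P\lambda_{n+j})=c_0\rho_j,\quad(D,P\lambda_{n+j})=c_0\tau_j,
\label{eq:3.5}
\end{equation}
with absolutely convergent series. So $G_m$ is a Gram determinant, and the
assertion about its sign follows from Proposition \ref{prop:3.2}.

Apply the Gram--Schmidt process to the vectors $P\lambda_{n+m}$, $0\le m<\kappa$.
We obtain an orthonormal basis $\{\psi_m\}$ of $\cN_n$. The determinantal
formula for $\psi_m$ and (\ref{eq:3.5}) give
\[
(z^nD,\psi_m)=\frac{c_0G_m^{\rho}}{\sqrt{G_mG_{m+1}}},\qquad
(D,\psi_m)=\frac{c_0G_m^{\tau}}{\sqrt{G_mG_{m+1}}}.
\]
Parseval's identity in (\ref{eq:3.4}) now proves (\ref{eq:2.3}) and
(\ref{eq:2.4}), with absolute convergence.

Finally, define $T_1:\cI_n\to l^2$ by $(T_1f)_j:=\varepsilon_j(f,\lambda_{n+j})$.
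It is a contraction, as $\sum_j\varepsilon_j^2\|\lambda_{n+j}\|^2=1$. Its kernel
is $\cM_n$, and $1-T_1T_1^*=K$. By (\ref{eq:3.5}), it maps $Pz^nD$ and $PD$ to
$c_0\tilde\rho$ and $c_0\tilde\tau$. The last assertion follows from Lemma
\ref{lem:3.1} and (\ref{eq:3.4}). \qed

\medskip

\noindent{\it Proof of Theorem \ref{thm:2.2}.}\
The inequality is immediate from (\ref{eq:3.4}). Suppose $\kappa>0$ and take
$0\ne f\in\cI_1$. Let $f_n$ be the projection of $f$ onto $\cM_n^{\bot}$. Then
$f_n\in\cN_n$, and by (\ref{eq:3.4}),
\[
\|f_{n+1}\|^2=\|f_n\|^2-\frac{|(f_n,z^nD)|^2}{V_n}\ge\|f_n\|^2\,\frac{V_n^*}{V_n}.
\]
But $f_n\to0$, because $\bigcup_n\cM_n$ is dense in $\cF$. So
$\prod_nV_n^*/V_n=0$. Since $c_0^2\le V_n^*\le V_n\le\gamma_0$, this means that
$\sum_n(V_n-V_n^*)=\infty$.

By (\ref{eq:3.3}) and Proposition \ref{prop:3.2}(1),
\[
V_{n+1}^*=\operatorname{dist}(D,\cI_{n+1})^2=\{1-(\alpha_n^*)^2\}V_n^*.
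\]
Also $V_n^*\to c_0^2$, so $\alpha_n^*\to0$. With (\ref{eq:2.1}), we obtain
\[
\log\frac{V_n}{V_n^*}=\sum_{k\ge n}\log\frac{1-(\alpha_k^*)^2}{1-\alpha_k^2}
\le C\sum_{k\ge n}|\alpha_k^2-(\alpha_k^*)^2|.
\]
Summing over $n$ gives the second divergence. The last assertion follows from
this and Theorem \ref{thm:2.1}. \qed

\section{Proof of Theorem \ref{thm:2.3}}\label{sec:4}

In this section we assume (PND) and (LG).

\begin{lem}\label{lem:4.1}
We have $\max_{|z|\le e^{-1/n}}|h(z)|=O(\log n)$. Moreover, let
$\zeta_1,\dots,\zeta_L\in\T$ be distinct, and let $\zeta_{l,n}\in\T$ tend to
$\zeta_l$ as $n\to\infty$ through some sequence. Along that sequence,
\[
\sum_{l=1}^L|h(e^{-1/n}\zeta_{l,n})|^2\le E(n)\log n+O((\log n)^{3/2}).
\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\sum_{k\le n}|h_k|(1-e^{-k/n})\le\sqrt{E(n)},\qquad
\sum_{k>n}|h_k|e^{-k/n}\le\sum_{j\ge1}e^{-j}\sqrt{E((j+1)n)}.
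\]
So, uniformly in $\zeta\in\T$,
\[
h(e^{-1/n}\zeta)=\sum_{k=1}^nh_k\zeta^k+O(\sqrt{\log n}).
\]
The sum on the right is $O(\log n)$, again by Cauchy--Schwarz. The $L$ vectors
$(k^{-1/2}\zeta_{l,n}^k)_{1\le k\le n}$ have Gram matrix $(\log n)I+O(1)$, whence
\[
\sum_{l=1}^L\Bigl|\sum_{k=1}^nh_k\zeta_{l,n}^k\Bigr|^2\le E(n)(\log n+O(1)).
\]
Both assertions follow.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:4.2}
Let $F\in H^2$, and suppose that $R:=F/D$ is real a.e.\ on $\T$. Then $R$ is a
rational function which is finite at infinity and has all its poles on $\T$.
\end{prop}

\begin{proof}
Putting $z=e^{i\omega}$, we regard $F$, $R$ and $h$ as $2\pi$-periodic functions
of $\omega=x+iy$, $y>0$, and we take $x$ modulo $2\pi$. By Lemma \ref{lem:4.1},
there is an integer $M$ such that
\[
|F|\le Cy^{-1/2},\qquad|R|\le Cy^{-M}\qquad(0<y\le1).
\]
The Taylor coefficients $R_k$ of $R$ therefore grow at most polynomially. So
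$R(\cdot+i\eta)$ converges to a distribution $\Lambda$ as $\eta\downarrow0$. We
shall show that $\operatorname{Im}\Lambda$ has finite support.

{\it Step 1: the exceptional points.} For integers $J\ge1$, let
\[
Y_J:=\{x:|h(x+i2^{-J})|\ge\tfrac14\log2^J\}.
\]
Pass to a subsequence of $J$ along which either these sets are all empty, or
they converge in the Hausdorff metric to a compact set $Z$. In the first case
put $Z:=\emptyset$. If $Z$ contains $L$ distinct points, Lemma \ref{lem:4.1} with
$n=2^J$ gives $L/16\le\limsup E(n)/\log n$. Hence $Z$ is finite.

Fix a real smooth periodic function $\phi$ whose support misses $Z$. For all
large $J$ in the subsequence,
\begin{equation}
|D(x+i2^{-J})|^{-1}\le2^{J/4}\qquad(x\in\operatorname{supp}\phi).
\label{eq:4.1}
\end{equation}

{\it Step 2: the region where $h$ varies.} A {\it cell of generation $j$} is a
rectangle $I\times[2^{-j},2^{1-j}]$, where $I$ is one of the $2^j$ closed dyadic
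intervals of length $2\pi2^{-j}$. Call the cell {\it active\/} if
$y|dh/d\omega|>j^{-2}$ at one of its points. By subharmonicity, the integral of
$|dh/d\omega|^2$ over the disc of radius $2^{-j-1}$ about that point is at least
$cj^{-4}$. For fixed $j$, these discs have bounded overlap and lie in
$\{y\ge2^{-j-1}\}$. By (LG),
\[
\int_{2^{-j-1}}^{\infty}\int_0^{2\pi}\Bigl|\frac{dh}{d\omega}\Bigr|^2dx\,dy
=\pi\sum_{k\ge1}kh_k^2e^{-k2^{-j}}=O(j).
\]
So there are at most $Cj^5$ active cells of generation $j$.

With each active cell of generation $j>J$ we associate the {\it box\/}
$I\times[0,2^{1-j}]$. Let $x+iy$, with $0<y\le2^{-J}$, lie in no box. Then the
vertical segment from this point up to height $2^{-J}$ passes through inactive
cells only, so
\begin{equation}
|h(x+iy)-h(x+i2^{-J})|\le\sum_{j>J}j^{-2}\le1.
\label{eq:4.2}
\end{equation}

{\it Step 3: deformation of the contour.} Put
\[
\tilde\phi(x+iy):=\sum_{k=0}^M\phi^{(k)}(x)\frac{(iy)^k}{k!}.
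\]
Then $\bar\partial\tilde\phi=O(y^M)$, so $R\,\bar\partial\tilde\phi$ is bounded
for $0<y\le1$. Also
\[
\Lambda(\phi)=\lim_{\eta\downarrow0}\int_0^{2\pi}(R\tilde\phi)(x+i\eta)\,dx,
\]
because the terms with $k\ge1$ contribute $O(\eta)$.

Take $\eta=2^{-L}$ with $L>J$. Only finitely many boxes rise above height
$\eta$. Let $\mathcal{C}$ be the lower boundary of the region obtained by removing
them from $\{y>\eta\}$. The removed set has area $O(2^{-J})$, so Stokes' theorem
gives
\[
\int_0^{2\pi}(R\tilde\phi)(x+i\eta)\,dx
=\int_{\mathcal{C}}R\tilde\phi\,d\omega+O(2^{-J}).
\]
By continuity, (\ref{eq:4.2}) holds on $\mathcal{C}$. Together with
(\ref{eq:4.1}), it shows that
\begin{equation}
|R\tilde\phi|\le C2^{J/4}|F|\qquad\mbox{on $\mathcal{C}$},
\label{eq:4.3}
\end{equation}
with $C$ independent of $J$ and $L$.

The part of $\mathcal{C}$ above height $\eta$ lies on the tops and sides of the
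boxes. The integral of $y^{-1/2}$ over the top and sides of a box of generation
$j$ is $O(2^{-j/2})$. This part therefore contributes at most
\[
C2^{J/4}\sum_{j>J}j^52^{-j/2}\le CJ^52^{-J/4}.
\]
The rest of $\mathcal{C}$ lies at height $\eta$, and there $d\omega=dx$. For fixed
$J$, the integrand on this part is bounded in $L^2(dx)$ as $L\to\infty$, by
(\ref{eq:4.3}), so it is uniformly integrable. Its imaginary part tends to zero
for a.e.\ $x$, since $R$ has real radial limits. Hence the imaginary part of this
contribution tends to zero.

We conclude that $|\operatorname{Im}\Lambda(\phi)|\le CJ^52^{-J/4}$. Letting
$J\to\infty$ along the subsequence gives $\operatorname{Im}\Lambda(\phi)=0$.

Thus $\operatorname{Im}\Lambda$ is supported on $Z$, and so it is a finite
combination of point masses and their derivatives. For $k\ge1$, its $k$th
Fourier coefficient is $R_k/2i$. Hence
\[
R_k=\sum_{x\in Z}p_x(k)e^{-ikx}\qquad(k\ge1)
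\]
with polynomials $p_x$. This proves the proposition.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:2.3}.}\
Suppose that $1\le m\le\nu(\zeta)$. The function $D/(1-\bar\zeta z)^m$ is outer and
square integrable, so it lies in $H^2$. Therefore
\begin{equation}
|D(r\zeta)|\le C(1-r)^{m-1/2},
\label{eq:4.4}
\end{equation}
and $|h(e^{-1/n}\zeta)|\ge(m-\frac12)\log n-O(1)$. Apply Lemma \ref{lem:4.1} to
any finite set of such points, along a sequence on which $E(n)/\log n\to A$.
This gives the inequality in (\ref{eq:2.5}).

In particular,
\[
q(z):=\prod_{\zeta\in\T}(1-\bar\zeta z)^{\nu(\zeta)}
\]
is a polynomial, of degree $N$ say, and $D/q\in H^2$. Since
$\cP_1=\bar s\,\overline{H^2}$, a function $f\in zH^2$ lies in $\cI_1$ if and only
if $g:=D\,\overline{f/D}$ lies in $H^2$. We claim that
\begin{equation}
\cI_1=\{Dp/q:\ p\mbox{ is a polynomial},\ \deg p\le N,\ p(0)=0\}.
\label{eq:4.5}
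\end{equation}
On $\T$, $z^N\bar q$ is a constant multiple of $q$. So for $f=Dp/q$, the function
$g$ is a constant multiple of $(D/q)z^N\bar p$, which lies in $H^2$.

Conversely, let $f\in\cI_1$. Then $(f+g)/D$ and $i(f-g)/D$ are real on $\T$. By
Proposition \ref{prop:4.2}, $f/D$ is rational, is finite at infinity, and has
its poles on $\T$. Since $f\in L^2$, the order of a pole $\zeta$ is at most
$\nu(\zeta)$. Also $f(0)=0$. This proves (\ref{eq:4.5}), so $\kappa=N$.

The remaining assertions follow from Theorem \ref{thm:2.2} and the inequality
$m\le4(m-\frac12)^2$ for integers $m\ge1$. \qed

\section{Proofs of Corollary \ref{cor:2.4} and Theorem \ref{thm:2.5}}\label{sec:5}

\noindent{\it Proof of Corollary \ref{cor:2.4}.}\
Write the projection of $D$ onto $\cM_n^{\bot}$ as $p_nD$. We use the following
classical facts. The polynomial $p_n$ has $p_n(0)=1$ and no zeros in the closed
disc, and the density $|p_n|^{-2}$ has PACF
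$\alpha_1,\dots,\alpha_{n-1},0,0,\dots$ \cite[Chapter 1]{Si}. The strong
Szeg\H{o} theorem \cite[Chapter 6]{Si}, applied to this density, states that the
Taylor coefficients $l_k$ of $\log p_n$ satisfy
\[
\sum_{k\ge1}kl_k^2=S(n):=-\sum_{k=1}^{n-1}k\log(1-\alpha_k^2).
\]
As $\alpha_k\to0$, we have $S(n)\le(A'+o(1))\log n$.

Put $u:=p_nD/c_0-1\in zH^2$ and $\delta_n:=\|u\|^2=V_n/c_0^2-1$. Since $1+u$ is
outer, $\int\log|1+u|^2=0$. So the nonnegative function
$\psi:=|1+u|^2-1-\log|1+u|^2$ has integral $\delta_n$. Now
\[
\log|1+u|^2=u+\bar u+|u|^2-\psi,
\]
and for $k\ge1$ the $k$th Fourier coefficient of the left-hand side is
$h_k+l_k$. Hence $h_k+l_k$ differs from the $k$th coefficient of $u$ by at most
$2\delta_n$. By Minkowski's inequality,
\begin{equation}
\sqrt{E(n)}\le\sqrt{S(n)}+\sqrt{n\delta_n}+2n\delta_n.
\label{eq:5.1}
\end{equation}

By (\ref{eq:2.1}), $\delta_n\le C\sum_{k\ge n}\alpha_k^2$. Splitting the range
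$k>N$ into dyadic blocks, we obtain
\[
\sum_{n\le N}\delta_n\le C\sum_{k\ge1}\min(k,N)\alpha_k^2=O(\log N).
\]
Every interval $[n,n^2]$, $n\ge2$, therefore contains an integer $n'$ with
$n'\delta_{n'}\le C$. For such $n'$, (\ref{eq:5.1}) gives
$E(n')\le(A'+o(1))\log n'$. Hence $A\le A'$, and (LG) holds because
$E(n)\le E(n')$. The last assertion follows from
$A'\le(\limsup n|\alpha_n|)^2$. \qed

\medskip

\noindent{\it Proof of Theorem \ref{thm:2.5}.}\
We use the standard examples of functions that are not determined by their
phase. Let $\sigma$ be a singular probability measure on $\T$ which is invariant
under conjugation, and define $D$ by
\[
\frac1{D(z)}=\int_{\T}\frac{\sigma(d\xi)}{1-\bar\xi z}.
\]
The real part of $1/D$ is at least $1/2$ in the disc, and it equals $1/2$ a.e.\
on $\T$. Hence $D=1-\Theta$ with $\Theta$ inner and $\Theta(0)=0$. So $D$ is outer
with real coefficients, $c_0=1$, and $w=2\operatorname{Re}D$. In particular, $h_n$
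and $\alpha_n$ depend continuously on finitely many moments of $\sigma$.

We have $s=-\overline\Theta$. Thus $\beta_n=0$ for $n\ge0$, so that $U_n^*=0$ and
$V_n^*=1$. By Theorem \ref{thm:2.2},
\begin{equation}
|\alpha_n|\le V_n-1.
\label{eq:5.2}
\end{equation}
Also $\cI_1=z(H^2\ominus\Theta H^2)$. Hence $\kappa=\infty$ unless $\Theta$ is a
finite Blaschke product, in which case $\sigma$ has finite support.

If $\sigma$ has no atoms, then (\ref{eq:2.6}) holds. Indeed, suppose that
$\nu(\zeta)\ge1$. The Herglotz formula for $D$ gives
$D'(r\zeta)=\int zw/(z-r\zeta)^2$. This is bounded in $r$, because
$|z-r\zeta|\ge|z-\zeta|/2$. As in (\ref{eq:4.4}), $D(r\zeta)\to0$. Hence
$|D(r\zeta)|\le C(1-r)$, and so
\[
\sigma(\{\zeta\})=\lim_{r\uparrow1}\frac{1-r}{D(r\zeta)}\ne0.
\]

Next, suppose that $\sigma$ consists of $N$ atoms $\zeta_1,\dots,\zeta_N$. We claim
that
\begin{equation}
n|\alpha_n|+n|h_n|\le C(N)\qquad(n\ge1),
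\label{eq:5.3}
\end{equation}
where $C(N)$ depends only on $N$. We have $D=q/p$, where
$q=\prod_l(1-\bar\zeta_lz)$, and $p$ is a polynomial of degree less than $N$ with
$p(0)=1$ and no zeros in the open disc. So $n|h_n|\le2N$. For $n\ge N$, put
\[
m:=[n/N],\qquad g_l:=\frac1m\sum_{k=1}^m(\bar\zeta_lz)^k.
\]
Then $D^{-1}\prod_l(1-g_l)$ is a polynomial of degree less than $n$, with value
$1$ at the origin. Since $|g_l|\le1$ and $\|g_l\|^2=1/m$,
\[
V_n-1\le\Bigl\|\prod_l(1-g_l)-1\Bigr\|^2\le\frac{N^24^N}{m}.
\]
With (\ref{eq:5.2}), and with $|\alpha_n|\le1$ for $n<N$, this proves
(\ref{eq:5.3}).

Choose $n_0<n_1<\cdots$ so that $\Omega(n)\ge C(2^j)+1$ for $n\ge n_j$. Let
$\sigma_0$ be the unit mass at $1$. Given $\sigma_j$, obtain $\sigma_{j+1}$ by
splitting each atom $\zeta$ into equal parts at $\zeta e^{\pm i\eta_{j+1}}$. Here
$\eta_0:=1$, and $0<\eta_{j+1}\le\eta_j/3$ is taken so small that
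$n|\alpha_n|+n|h_n|$ changes by at most $2^{-j-1}$ for every $n\le n_{j+1}$.

The measures $\sigma_j$ converge weakly to a measure $\sigma$ without atoms,
carried by a Cantor set of Lebesgue measure zero. For this $\sigma$, and for
$n_j\le n\le n_{j+1}$, (\ref{eq:5.3}) gives
\[
n|\alpha_n|+n|h_n|\le C(2^j)+1\le\Omega(n).
\]
The corresponding process has all the required properties. \qed

\section{Examples}\label{sec:6}

\begin{exmp}\label{ex:6.1}
For differenced white noise, $D=1-z$. Then $a_v=-1$ for $v\ge0$, and the only
nonzero $\beta_n$ is $\beta_{-1}=1$. So $\B=0$, $b_0=0$, $\rho_0=-1$, $\tau_0=1$
and $\Gamma_{00}=n$. Here $\kappa=1$, and Theorem \ref{thm:2.1} gives
\[
\alpha_n=\frac{0-1/n}{1+1/n}=-\frac1{n+1}.
\]
The whole PACF comes from the correction, and the inequality in Theorem
\ref{thm:2.2} is an equality.
\end{exmp}

\begin{exmp}\label{ex:6.2}
For an integer $k\ge1$, let
\[
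D(z)=\frac{(1-z^k)^{1/2}}{\log\{3/(1-z^k)\}}.
\]
Then $\nu=1$ at the $k$th roots of unity and $\nu=0$ elsewhere. The logarithm of
the denominator has finite Dirichlet integral, so $E(n)\sim(k/4)\log n$. Thus
$\kappa=k=4A$, and equality holds in (\ref{eq:2.5}).

Similarly, $D=(1-z^k)^a$ with $1/2<a<3/2$ has $\kappa=k$. Its PACF equals
$-a/(j+a)$ at lag $jk$ (see \cite{SR} for $k=1$), and it vanishes at all other
lags. So $A'=ka^2$. Letting $a\downarrow1/2$ shows that the constants in
Corollary \ref{cor:2.4} cannot be improved.
\end{exmp}

\begin{exmp}\label{ex:6.3}
Let $\{\zeta_j\}_{j\ge3}$ be dense in $\T$, put $t_j:=e^{-j!}$, and let
\[
\varphi_j(z):=\frac{1-(1-t_j^3)z}{1-(1-t_j)z},\qquad
D(z):=\prod_{j\ge3}\varphi_j(\zeta_jz)\varphi_j(\bar\zeta_jz).
\]
Since $|\varphi_j|\le1+t_j$, the function $D$ is bounded. The intervals
$[1-t_j,1-t_j^3]$ are disjoint, so
\[
k|h_k|\le2\sum_j\{(1-t_j^3)^k-(1-t_j)^k\}\le2.
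\]
Hence $D$ is outer and (LG) holds. The same estimate gives
$k|h_k|\le2(1-t_j^3)^k+4kt_{j+1}$ for every $j$. At $n=[1/t_{j+1}]$ this yields
$E(n)=O(j!)=o(\log n)$, so $A=0$. By Theorem \ref{thm:2.3}, ($\ast$) holds.

On the other hand, $w\le Ct_j^4$ where $|z-\zeta_j|\le t_j^3$. The integral of
$1/w$ over this arc is therefore at least $c/t_j$, and so $1/w$ is integrable on
no arc of $\T$. In particular, $\{a_n\}\notin l^2$, and this remains so after any
finite number of zeros of $w$ have been divided out.
\end{exmp}

\end{document}
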